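\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bz{{\mathbb Z}}
\newcommand\bc{{\mathbb C}}
\newcommand\ba{{\mathbb A}}
\newcommand\kk{{\Bbbk}}
\newcommand\Ic{{\mathcal I}}
\newcommand\Oc{{\mathcal O}}
\newcommand\Cc{{\mathcal C}}
\newcommand\Lc{{\mathcal L}}
\newcommand\af{{\mathfrak a}}
\newcommand\mf{{\mathfrak m}}
\DeclareMathOperator\depth{depth}
\DeclareMathOperator\lct{lct}
\DeclareMathOperator\mld{mld}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\Frac{Frac}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\dv{div}

\title[A bound for the Newton algorithm]{A bound for the Newton algorithm in any number of variables, with applications to thresholds and minimal log discrepancies}
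\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We set up a Newton algorithm for divisorial valuations on a smooth variety of dimension $n$ in characteristic zero, and we bound its length. A divisor with log discrepancy $a$ with respect to some log canonical pair is obtained by at most $n^2+4+\log_2(1+na)$ weighted blow-ups. Hence the log canonical threshold of an ideal of finite codimension can be read off from a Newton polyhedron after at most $n^2-n$ Newton maps, and every minimal log discrepancy at a smooth point is computed after at most $2n^2$ weighted blow-ups. The last statement is a conjecture of Ishii, with a quadratic bound in place of her bound $n-1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Ic$ be an ideal of finite codimension in $\bc[[x_1,\dots,x_n]]$. How far must one go in a resolution of $\Ic$ before its log canonical threshold becomes visible on a Newton polyhedron?

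For a monomial ideal the first polyhedron $\Delta(\Ic)$ is enough. By Howald's formula \cite{Ho},
\begin{equation}\label{howald}
\lct(\Ic)=\max\{\lambda>0\mid (1,\dots,1)\in\lambda\,\Delta(\Ic)\}.
\end{equation}
In two variables, Cassou-Nogu\`es and Veys \cite{CV1} describe an arbitrary ideal by finitely many Newton polygons, linked by Newton maps. The number of successive Newton maps, which they call the depth, can be arbitrarily large. Nevertheless they show in \cite{CV2} that (\ref{howald}) holds for every ideal in suitable coordinates. For one function this goes back to Varchenko's adapted coordinates \cite{Va}. Kawakita \cite{Ka2} proved the analogous statement for minimal log discrepancies: on a smooth surface they are computed by one weighted blow-up.

In three variables one weighted blow-up no longer suffices \cite[6.45]{KSC}. Ishii \cite{Is} conjectured that on a smooth variety of dimension $n\geq 3$ the minimal log discrepancy of any $\mathbb R$-ideal is computed by a divisor obtained by at most $n-1$ weighted blow-ups. She proved this for $n=3$, for ideals satisfying a generality condition. To our knowledge, no bound depending only on $n$ was known for any $n\geq4$, even for log canonical thresholds.

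Here we establish such a bound in all dimensions, in characteristic zero. It applies to every divisor of small log discrepancy. If $(X,\af)$ is a log canonical pair with $X$ smooth of dimension $n$, and $E$ is a prime divisor over $X$ with log discrepancy $a$, then $E$ is obtained by at most
$$n^2+4+\log_2(1+na)$$
weighted blow-ups (Theorem \ref{main}). As in \cite{Is}, the centres need not be closed points, and one may extend the residue field before choosing coordinates. The blow-ups depend only on $E$. We deduce a version of (\ref{howald}) for all ideals of finite codimension, Ishii's conjecture with $2n^2$ in place of $n-1$, and a bound for all divisorial contractions to a smooth variety. We do not reach the conjectured value $n-1$, and the method says nothing in positive characteristic.

The idea is as follows. Each step of our algorithm either uses up a variable or introduces a Puiseux exponent. A run of $s$ Puiseux exponents produces $2^s$ conjugate branches, and along all of them the pair is equally singular. The vanishing theorem separates these branches by polynomials of degree less than $n$, and there are too few such polynomials when $s$ is large. This count is modelled on Helmke's bound for the multiplicity of a minimal log canonical centre \cite{He}, where the same binomial coefficients occur. The description of a valuation by successive approximations is in the tradition of Newton--Puiseux and MacLane \cite{Ma}, and the tree of conjugates is a variant of the Kuo--Lu tree \cite{KL}.

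\bigskip
Section 2 defines Newton maps and the depth of a divisor, and describes the algorithm. Section 3 attaches a tree of conjugate valuations to a run of Puiseux exponents. Section 4 contains the interpolation statement, the only place where log canonicity is used. In section 5 we bound the depth and give the applications.

\section{Newton algorithm for a valuation}

\subsection{Log discrepancies}
Let $\kk$ be an algebraically closed field of characteristic zero, and $X$ a smooth variety of dimension $n$ over $\kk$ with function field $F$. A \emph{divisorial valuation} is a valuation $u=\lambda\ord_G$, where $\lambda>0$ and $G$ is a prime divisor on a smooth birational model $Z\to X$. We put $A_X(u)=\lambda(1+\ord_GK_{Z/X})$.

A divisorial valuation $u$ of a finite extension of $F$ restricts to a divisorial valuation of $F$. If it has a centre on $X$, we put $A_X(u)=A_X(u|_F)$. Let $Z\to X$ be dominant and generically finite, with $Z$ regular and essentially of finite type over $\kk$. If $u$ has a centre on $Z$, the ramification formula (see the proof of \cite[Proposition 5.20]{KM}) gives
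\begin{equation}\label{ramification}
A_X(u)=A_Z(u)+u(K_{Z/X}).
\end{equation}

An \emph{$\mathbb R$-ideal} is a formal product $\af=\prod_i\af_i^{e_i}$ of non-zero ideals with real exponents $e_i>0$. We write $u(\af)=\sum_i e_iu(\af_i)$ and
$$a(u)=A_X(u)-u(\af).$$
The \emph{log discrepancy} of a prime divisor $E$ over $X$ is $a(\ord_E)$. The pair $(X,\af)$ is \emph{log canonical} if $a(u)\geq0$ for all divisorial $u$.

\subsection{Newton maps}
Fix a prime divisor $E$ over $X$, and extend $v=\ord_E$ to an algebraic closure $\Omega$ of $F$. The valuation ring $\Oc\subset\Omega$ of $v$ is henselian with algebraically closed residue field. For a vector $r=(r_1,\dots,r_c)$ we put $v(r)=\min_i v(r_i)$, and similarly for other valuations.

A subring $R\subset\Oc$ is \emph{admissible} if it is a regular local ring, essentially of finite type over $\kk$ and dominated by $\Oc$. An inclusion $R\subset R'$ of admissible rings is \emph{\'etale} if $R'$ is a localization of an \'etale $R$-algebra. In that case $v$ has the same value group on $\Frac R$ and on $\Frac R'$.

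\begin{definition}
Let $z_1,\dots,z_s$ be a regular system of parameters of an admissible ring $R$. Consider the weighted blow-up of $\Spec R$ in these parameters, with weights proportional to $v(z_1),\dots,v(z_s)$. Let $R'$ be its local ring at the centre of $v$. We call the inclusion $R\subset R'$ a \emph{Newton map}.
\end{definition}

By the choice of the weights, the centre lies on none of the strict transforms of the divisors $z_i=0$. So $R'$ is regular, hence admissible. When $n=2$ and the centre is a closed point, these are the Newton maps of \cite{CV1}, up to the choice of coordinates in $R'$.

\begin{definition}
Let $R_0$ be the local ring of $X$ at the centre of $E$. Consider chains $R_0\subset R_1\subset\dots\subset R_m$ in which every inclusion is \'etale or a Newton map, and $R_m$ is a discrete valuation ring. The \emph{depth} of $E$ is the least number of Newton maps in such a chain.
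\end{definition}

The valuation of $R_m$ restricts to $\ord_E$ on $F$. In \cite[Section 3]{Is}, the parameters of a weighted blow-up are chosen in the completed local ring, after extending its residue field to an algebraic closure. That ring contains all \'etale extensions. Thus a divisor of depth $d$ is obtained by $d$ weighted blow-ups in the sense of \cite{Is}.

\begin{lemma}\label{reduction}
Let $(X,\af)$ be log canonical. There are a log canonical pair $(\ba^{n'},\af')$ with $n'\leq n$, over some algebraically closed extension of $\kk$, and a prime divisor $E'$ centred at the origin, with the following properties.
\begin{enumerate}
\item Each factor of $\af'$ contains a power of the maximal ideal of the origin.
\item The divisors $E$ and $E'$ have the same log discrepancy.
\item $\depth(E)\leq\depth(E')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $t_1,\dots,t_l\in R_0$ whose residues form a transcendence basis of the residue field. Then $v$ is trivial on the algebraic closure $\kk'\subset\Omega$ of $\kk(t_1,\dots,t_l)$. After shrinking $X$, the generic fibre of $(t_1,\dots,t_l)\colon X\to\ba^l$ is smooth. We extend its scalars to $\kk'$ and keep the component on which $v$ has its centre. This centre is a closed point, and log canonicity and the log discrepancy of $v$ are preserved. A chain over $\kk'$ is defined over a finite extension of $\kk(t_1,\dots,t_l)$, and such an extension of scalars is \'etale. So we may assume that the centre of $E$ is a closed point, with ideal $\mf$.

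Replace each $\af_i$ by $\af_i+\mf^N$, where $Nv(\mf)\geq v(\af_i)$. The pair stays log canonical and $a(v)$ is unchanged. A regular system of parameters defines an \'etale map to $\ba^n$ near the centre, and the new ideals come from ideals supported at the origin of $\ba^n$. Let $E'$ be the divisor over $\ba^n$ induced by $v$. Weighted blow-ups commute with \'etale base change, so a chain for $E'$ pulls back to a chain for $E$.
\end{proof}

From now until the end of section 4, we assume that $X=\ba^n$ and that $E$ is centred at the origin.

\subsection{Charts}
The algorithm turns the variables into constants, a few at a time, and approximates the remaining ones by algebraic functions of these constants.

\begin{definition}
A \emph{chart of level $h$}, where $1\leq h\leq n$, consists of the following data. We put $c=n-h$.
\begin{enumerate}
\item Linear coordinates $(x_1,\dots,x_h,y_1,\dots,y_c)$ on $\ba^n$.
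\item An admissible discrete valuation ring $V$, with uniformizer $\pi$, whose fraction field is a finite extension of $K=\kk(x_1,\dots,x_h)$. We require that $v$ take integer values on $\Frac V[y]$.
\item A non-zero element $\tau\in\pi V$ and a vector $r\in V^c$ with $v(y-r)>v(\tau)$.
\end{enumerate}
The \emph{ring} of the chart is the admissible ring $V[z]_{(\pi,z)}$, where $z_i=(y_i-r_i)/\tau$. The \emph{numerical data} of the chart are
$$\delta=v(\tau),\qquad p=v(\pi),\qquad b=A_{\ba^h}(v|_K).$$
\end{definition}

Note that $p$ is a positive integer dividing $\delta$, and that the ring of a chart of level $n$ is a discrete valuation ring.

\begin{lemma}\label{discrepancy}
Let $K$ and $b$ be as above. Let $V$ be any admissible discrete valuation ring whose fraction field is finite over $K$, with uniformizer $\pi$, and put $Y=\Spec V[y]$. Then $K_{Y/X}$ is a multiple of $\dv(\pi)$.

Let $u$ be a divisorial valuation that agrees with $v$ on $V$, and suppose that $u(y-r)\geq\sigma\geq0$ for some $r\in V^c$. Then
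$$A_X(u)\geq b+c\sigma.$$
Equality holds if $u$ is monomial in $\pi,y_1-r_1,\dots,y_c-r_c$ and $u(y_i-r_i)=\sigma$ for all $i$.
\end{lemma}

\begin{proof}
The map $Y\to X$ is a base change of $\Spec V\to\ba^h$. Hence $K_{Y/X}=(b/v(\pi)-1)\dv(\pi)$ by (\ref{ramification}), and $A_X(u)=A_Y(u)+b-v(\pi)$. The divisor $\pi\prod_i(y_i-r_i)=0$ has simple normal crossings. So $A_Y(u)\geq v(\pi)+\sum_iu(y_i-r_i)$, with equality for monomial valuations.
\end{proof}

\subsection{The algorithm}
We use the following observation twice.

\smallskip\noindent
$(\star)$ Let $W$ be an admissible discrete valuation ring with uniformizer $t$. Let $u=(u_i)$ be finitely many elements of $\Oc$, algebraically independent over $W$, whose residues are algebraic over the residue field of $W$. By Hensel's lemma in $\Oc$, there are an \'etale inclusion $W\subset V'$ and elements $\tilde u_i\in V'$ with $v(u_i-\tilde u_i)>0$. Then $V'[u]_{(t,u-\tilde u)}$ is \'etale over the localization of $W[u]$ at the centre of $v$.

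\begin{lemma}\label{first}
One Newton map, followed by an \'etale inclusion, leads from $R_0$ to the ring of a chart with $b=h\delta$.
\end{lemma}

\begin{proof}
General linear coordinates $x_1,\dots,x_n$ all have the same value $\delta$. The associated Newton map is the blow-up of the origin. Put $u_i=x_i/x_1$, and renumber so that the residues of $u_2,\dots,u_h$ form a transcendence basis of the field generated by the residues of all the $u_i$. Apply $(\star)$ to $W=\kk[x_1,u_2,\dots,u_h]_{(x_1)}$ and $u_{h+1},\dots,u_n$. We obtain a chart with $y_i=x_{h+i}$, $\tau=x_1$ and $r_i=x_1\tilde u_{h+i}$. Since $v|_K$ is monomial with all weights equal to $\delta$, we have $b=h\delta$.
\end{proof}

\begin{prop}\label{step}
Let $\Cc$ be a chart of level $h<n$. After an \'etale extension of $V$, we can choose $r$ such that $\sigma=v(y-r)$ is maximal among all vectors with coordinates in \'etale extensions of $V$. Then one Newton map, followed by an \'etale inclusion, leads to the ring of a chart $\Cc'$ with
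$$\delta'=\sigma>\delta\qquad\text{and}\qquad p'\mid p,$$
and one of the following holds.
\begin{enumerate}
\item[(T)] $h'>h$ and $b'=b+(h'-h)\sigma$.
\item[(R)] The coordinates $x$ are unchanged, so $h'=h$ and $b'=b$. Moreover $p'\leq p/2$, $V\subset V'$, $\tau'^{\,p/p'}\in V$ and $v(\tau')\notin p\bz$. Up to a $\kk$-linear change of the coordinates $y$, we have $r'=r+\tau'\tilde u$ with $\tilde u\in V^c$ and $v(\tilde u)=0$.
\end{enumerate}
\end{prop}

We call the step from $\Cc$ to $\Cc'$ \emph{transcendental} in the first case and \emph{ramified} in the second.

\begin{proof}
The values $v(y-r)$ under consideration are integers, and they are at most $A_X(v)/c$ by Lemma \ref{discrepancy}. So the maximum $\sigma$ exists. Replacing $r$ by a maximizing vector translates $z$ by an element of $\pi V^c$, which does not change the ring. After a general $\kk$-linear change of $y$, all $z_i$ have the same value $e=\sigma-\delta>0$.

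Write $p=gp_0$ and $e=ge_0$ with $g=\gcd(p,e)$, and choose integers $\alpha,\beta$ with $\alpha p_0+\beta e_0=1$. Put
$$w_i=z_i^{p_0}/\pi^{e_0},\qquad w=w_1,\qquad u_i=z_i/z_1,\qquad t=\pi^\alpha z_1^\beta .$$
Then $v(t)=g$ and
$$\pi=t^{p_0}w^{-\beta},\qquad z_i=t^{e_0}w^{\alpha}u_i,\qquad w_i=wu_i^{p_0}.$$
The Newton map for the parameters $\pi,z_1,\dots,z_c$ leads to the localization $R'$ of $V[t,w^{\pm1},u_2^{\pm1},\dots,u_c^{\pm1}]$ at the centre of $v$. Let $d$ be the transcendence degree of the residues of $w_1,\dots,w_c$ over the residue field of $V$.

\smallskip
Suppose that $d\geq1$. We may number the $y_i$ so that the residues of $w_1,\dots,w_d$ are algebraically independent. Then so are those of $w,u_2,\dots,u_d$, and the residues of $u_{d+1},\dots,u_c$ are algebraic over them. Hence the centre of $v$ on $V[t,w^{\pm1},u_2^{\pm1},\dots,u_d^{\pm1}]$ is the prime ideal $(t)$. The localization $W$ at this ideal is a discrete valuation ring with fraction field $\Frac V[y_1,\dots,y_d]$, and $R'$ is a localization of $W[u_{d+1},\dots,u_c]$.

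Apply $(\star)$. For $i>d$ we have
$$u_i-\tilde u_i=\frac{y_i-r'_i}{\tau'},\qquad\text{where}\quad\tau'=y_1-r_1,\quad r'_i=r_i+\tau'\tilde u_i.$$
This is a chart of level $h+d$, with $\delta'=\sigma$ and $p'=g$. On $\Frac W$ the valuation $v$ is monomial in $\pi,y_1-r_1,\dots,y_d-r_d$. So Lemma \ref{discrepancy}, applied to $\ba^{h+d}$, gives $b'=b+d\sigma$.

\smallskip
Suppose that $d=0$. Enlarging $V$ beforehand by another \'etale extension, we may assume that $w$ and the $u_i$ have the same residues as units $\tilde w,\tilde u_i\in V$, with $\tilde u_1=1$. If $p_0=1$, the vector $r+\tau\pi^{e_0}\tilde w\tilde u$ is closer to $y$ than $r$ is, contrary to maximality. Thus $p_0\geq2$, which means that $\sigma\notin p\bz$.

Let $\epsilon\in\Oc$ be the $p_0$-th root of $w/\tilde w$ with residue $1$. The localization $R''$ of $R'[\epsilon]$ at the centre of $v$ is \'etale over $R'$. Put
$$\pi'=t\epsilon^{-\beta},\qquad\zeta=z_1/\epsilon .$$
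Then $\pi'^{\,p_0}=\pi\tilde w^\beta$. So $V'=V[\pi']$ is a discrete valuation ring with uniformizer $\pi'$, and $p'=g\leq p/2$. Also $\zeta=\pi'^{\,e_0}\tilde w^\alpha\in V'$ and $\zeta^{p_0}=\tilde w\pi^{e_0}\in V$.

Since $t=\pi'\epsilon^\beta$ and $w=\tilde w\epsilon^{p_0}$, the ring $R''$ is a localization of $V'[\epsilon^{\pm1},u_2^{\pm1},\dots,u_c^{\pm1}]$. Therefore $R''=V'[z']_{(\pi',z')}$, where
$$z'_i=\epsilon u_i-\tilde u_i=\frac{y_i-r_i-\tau\zeta\tilde u_i}{\tau\zeta}.$$
This is a chart with $\tau'=\tau\zeta$ and $r'=r+\tau'\tilde u$, as in (R).
\end{proof}

The \emph{Newton algorithm} of $E$ starts with Lemma \ref{first}, which we count as a transcendental step, and then repeats Proposition \ref{step}. There are at most $n$ transcendental steps, and every ramified step at least halves the positive integer $p$. So the algorithm reaches level $n$, and its number of steps is an upper bound for $\depth(E)$. By induction, all its charts satisfy
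\begin{equation}\label{budget}
b\leq h\delta .
\end{equation}

\bigskip\noindent
{\bf Example 1.} Let $q=x_1^2+x_2^2+x_3^2$ and $f=q^2+x_1^5+x_2^5+x_3^5$. This is the example of \cite[6.45]{KSC} and \cite{Is}, with threshold $7/10$. On the blow-up of the origin put $t=x_1$ and $s=q/t^2$. Let $v$ be the monomial valuation with $v(t)=2$ and $v(s)=1$ at the generic point of the conic $t=s=0$. The first chart has $h=2$, $\delta=p=2$ and $b=4$. The second step is transcendental with $\sigma=3$. It ends the algorithm and gives $A_X(v)=7$, while $v(f)=10$.

\bigskip\noindent
{\bf Example 2.} Ramified steps do occur for divisors that compute a threshold. Let $n\geq5$, let $q$ and $f_5$ be general forms of degree $2$ and $5$, and consider
$$\Ic=\big((q^2-f_5)^2\big)+\mf^{11}.$$
On the blow-up $X_1$ of the origin put $t=x_1$, $s=q/t^2$, $\phi=f_5/t^5$ and $\xi=s^2-t\phi$. Then $\Ic$ becomes $t^8(\xi^2,t^3)$. Let $v$ be monomial with $v(s)=1$ and $v(\xi)=3$ at the generic point of the quadric $t=s=0$. We find $A_X(v)=2n+2$ and $v(\Ic)=22$.

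We check that $\lambda=(n+1)/11$ is the threshold. By inversion of adjunction, $\dv(\xi)+\frac12\dv(t)$ is log canonical along the quadric. For a valuation $u$ centred there, using $2\lambda\geq1$, we get
$$\lambda u(\Ic)\leq 8\lambda u(t)+u(\xi)+(3\lambda-\tfrac32)u(t)=u(\xi)+(n-\tfrac12)u(t)\leq A_X(u).$$
For $u$ centred elsewhere on the exceptional divisor, $\lambda u(\Ic)=8\lambda u(t)\leq nu(t)\leq A_X(u)$.

The first chart of $v$ has $h=n-1$ and $\delta=p=2$. It is followed by a ramified step with $\sigma=3$, and then by a transcendental step with $\sigma=4$.

\section{The tree of conjugate valuations}

Consider $s\geq1$ consecutive ramified steps of the algorithm,
$$\Cc_0\to\Cc_1\to\dots\to\Cc_s ,$$
and let $\Cc_{s+1}$ be the next chart. It exists because the level is less than $n$. We give the data of $\Cc_j$ the index $j$. The field $K$ and the numbers $h$, $c$, $b$ are the same for $\Cc_0,\dots,\Cc_s$. The $\kk$-linear changes of $y$ do not affect values of vectors, so we use one system of coordinates $y$ throughout. Let $\overline K\subset\Omega$ be the algebraic closure of $K$.

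\begin{prop}\label{conjugates}
For $\varepsilon\in\{0,1\}^s$ there are vectors $r_\varepsilon\in(\overline K\cap\Oc)^c$ and valuations $v_\varepsilon$ of $\overline K(y)$ such that
\begin{enumerate}
\item $v_\varepsilon$ agrees with $v$ on $\overline K$ and on $F$;
\item $v_\varepsilon(y-r_\varepsilon)=\delta_{s+1}$;
\item $v(r_\varepsilon-r_{\varepsilon'})=\delta_j$ if $j$ is the first index with $\varepsilon_j\neq\varepsilon'_j$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $M_j\subset\overline K$ be the fraction field of the union of all \'etale extensions of $V_j$ in $\Oc$, that is, of its strict henselization. Then $M_0\subset M_1\subset\dots\subset M_s$. The field $M_0$ is henselian and discretely valued, with algebraically closed residue field of characteristic zero. So $\operatorname{Gal}(\overline K/M_0)$ is abelian and preserves $v$.

By (R), a power of $\tau_j$ lies in $M_{j-1}$, while $\tau_j$ itself does not. Hence there is $\gamma_j\in\operatorname{Gal}(\overline K/M_{j-1})$ that multiplies $\tau_j$ by a root of unity different from $1$. Put $\gamma^\varepsilon=\prod_j\gamma_j^{\varepsilon_j}$, and let it act on $\overline K(y)$ through the coefficients. It fixes $F=K(y)$.

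Choose $r\in M_s^c$ with $v(y-r)=\delta_{s+1}$, as in Proposition \ref{step}. Define
$$r_\varepsilon=\gamma^\varepsilon(r),\qquad v_\varepsilon=v\circ(\gamma^\varepsilon)^{-1}.$$
Properties (1) and (2) are clear.

For (3), the element $\gamma=(\gamma^{\varepsilon'})^{-1}\gamma^\varepsilon$ is the product of $\gamma_j^{\pm1}$ and of elements fixing $M_j$. So it fixes $M_{j-1}$, and $v(\gamma\tau_j-\tau_j)=\delta_j$. Both $r$ and the vector of the chart $\Cc_j$ differ from $y$ by a vector of value greater than $\delta_j$. By (R) we can therefore write
$$r=r^-+\tau_j\tilde u+r^+,\qquad r^-,\tilde u\in M_{j-1}^c,\quad v(\tilde u)=0,\quad v(r^+)>\delta_j .$$
It follows that $v(r_\varepsilon-r_{\varepsilon'})=v(\gamma r-r)=\delta_j$.
\end{proof}

Thus the $r_\varepsilon$ are the leaves of a binary tree that branches at the heights $\delta_1<\dots<\delta_s$. In particular the sum
\begin{equation}\label{lambda}
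\Lambda=\sum_{\varepsilon'\neq\varepsilon}v(r_\varepsilon-r_{\varepsilon'})=\sum_{j=1}^s2^{s-j}\delta_j
\end{equation}
does not depend on $\varepsilon$, and $\Lambda\leq(2^s-1)\delta_s$.

\bigskip\noindent
{\bf Example 2 {\rm(continued)}.} The tree has two leaves, which approximate the branches $q=\pm\sqrt{f_5}$. They separate at height $3$, and each of the two valuations follows its branch up to height $4$.

\section{Interpolation on the tree}

We keep the notation of section 3 and abbreviate
$$N=2^s,\qquad\delta=\delta_1,\qquad\rho=\delta_s,\qquad\sigma=\delta_{s+1}.$$
Let $(\ba^n,\af)$ be a log canonical pair in which every factor of $\af$ contains a power of the maximal ideal of the origin. Put $a=a(v)$.

\begin{theorem}\label{interpolation}
Suppose that $a<\sigma-\rho$, and let $D\geq0$ be an integer such that
$$(D+1)\,\delta>b+\frac{N\rho\,a}{\sigma-\rho}.$$
Then $N\leq\binom{D+c}{c}$.
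\end{theorem}

For the proof we number the leaves and their valuations as $(r_1,v_1),\dots,(r_N,v_N)$. So in this section each $r_i$ is a vector. By the hypotheses and continuity, there are rational numbers $\rho'\in(\rho,\sigma)$, $\eta\in(0,1)$ and $\epsilon>0$ with
\begin{equation}\label{choice}
\eta(\sigma-\rho')>a+\epsilon,\qquad (D+1)\,\delta>b+\eta N\rho'+\epsilon .
\end{equation}

Let $L\subset\overline K$ be a finite extension of $K$ containing the coordinates of all $r_i$ and an element $\vartheta$ of value $\rho'$. Then $V=L\cap\Oc$ is an admissible discrete valuation ring; let $\pi$ be a uniformizer. Put $Y=\Spec V[y]$. The $v_i$ restrict to divisorial valuations of $L(y)$ with a centre on $Y$. By Proposition \ref{conjugates}(1),
$$a(v_i)=a\qquad\text{for }i=1,\dots,N.$$
Let $v_0$ be the Gauss valuation, which assigns to a polynomial in $L[y]$ the least value of its coefficients. Lemma \ref{discrepancy} gives $a(v_0)\leq A_X(v_0)=b$.

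\begin{lemma}\label{peak}
For each $j\in\{1,\dots,N\}$ there is a polynomial $g_j\in L[y]$ with
$$v_j(g_j-1)>0,\qquad v_i(g_j)>0\ \ (1\leq i\leq N,\ i\neq j),\qquad v_0(g_j)>-(D+1)\delta .$$
\end{lemma}

\begin{proof}
Choose a linear form $\ell$ over $\kk$ such that $v(\ell(r_i-r_m))=v(r_i-r_m)$ for all $i\neq m$. A general form has this property. Put
$$P=\prod_{i=1}^N\ell(y-r_i),\qquad q=\ell(y-r_j)/\vartheta .$$
Since $\sigma>\rho$, Proposition \ref{conjugates} and (\ref{lambda}) give
\begin{equation}\label{valuesP}
v_i(P)\geq\sigma+\Lambda\quad(1\leq i\leq N),\qquad v_0(P)=0.
\end{equation}

\smallskip\noindent\emph{A line bundle without $H^1$.}
Let $\mu\colon Z\to Y$ be a projective log resolution of the ideals $\af_i\Oc_Y$, $(\pi P)$ and $(\ell(y-r_j),\vartheta)$. Write $\af_i\Oc_Z=\Oc_Z(-F_i)$. Define
$$H=K_{Z/X}-\sum_ie_iF_i-\eta\dv(P)+\frac{\eta(\rho'+\Lambda)+\epsilon}{v(\pi)}\dv(\pi),\qquad\Lc=\Oc_Z(\lceil H\rceil).$$
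The support of $H$ has simple normal crossings. By Lemma \ref{discrepancy}, the divisor $H-K_{Z/Y}$ is the sum of $-\sum e_iF_i$ and of multiples of principal divisors. Hence it is $\mu$-nef, and it is $\mu$-big because $\mu$ is birational.

The relative Kawamata--Viehweg theorem (see \cite[Sections 9.1 and 9.4]{La}) now gives $R^1\mu_*\Lc=0$. It applies because $Y$ is a localization of a smooth affine variety, and because increasing the $e_i$ slightly to rational numbers does not change $\lceil H\rceil$. As $Y$ is affine,
\begin{equation}\label{vanishing}
H^1(Z,\Lc)=0.
\end{equation}

Let $g$ be a section of $\Lc$ on an open set $U\subset Z$. Let $u$ be a divisorial valuation with centre in $U$ that agrees with $v$ on $L$. We have $u(g)\geq-u(\lceil H\rceil)$, and $A_Z(u)>u(\lceil H\rceil-H)$ because $(Z,\lceil H\rceil-H)$ is klt. So $u(g)+A_Z(u)+u(H)>0$. By (\ref{ramification}), this reads
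\begin{equation}\label{estimate}
u(g)>-a(u)+\eta\big(u(P)-\rho'-\Lambda\big)-\epsilon .
\end{equation}

\smallskip\noindent\emph{Cutting off the $j$-th leaf.}
The function $q$ defines a morphism $Z\to\mathbb P^1$. Cover $Z$ by the open sets
$$U_{\rm in}=\{q\neq\infty\},\qquad U_{\rm out}=\{q\neq0\}.$$
We claim that $1$ is a section of $\Lc$ on $U_{\rm in}\cap U_{\rm out}$. We must show that $1+\ord_GH>0$ for every prime divisor $G$ meeting this intersection.

Suppose first that $\ord_G\pi>0$. Let $u$ be the multiple of $\ord_G$ that agrees with $v$ on $L$. Since $u(q)=0$, we have $u(\ell(y-r_j))=\rho'>\rho$. Then $u(\ell(y-r_i))=v(r_i-r_j)$ for $i\neq j$, and so $u(P)=\rho'+\Lambda$. Therefore $1+\ord_GH$ is a positive multiple of $a(u)+\epsilon$. This is positive because the pair is log canonical.

Suppose next that $\ord_G\pi=0$. Each $\af_i$ contains a power of $x_1$, which is a non-zero element of $V$. Hence $\ord_G(\af)=0$, and
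$$1+\ord_GH=A_Y(\ord_G)-\eta\ord_GP.$$
This is positive because $\eta<1$ and $P$ defines a disjoint union of hyperplanes in the generic fibre $\ba^c_L$. The claim is proved.

By (\ref{vanishing}) and the Mayer--Vietoris sequence, we can write
$$1=g_{\rm in}+g_{\rm out},\qquad g_{\rm in}\in H^0(U_{\rm in},\Lc),\quad g_{\rm out}\in H^0(U_{\rm out},\Lc).$$
The set $U_{\rm in}$ contains $\mu^{-1}(\ba^c_L)$, and $\lceil H\rceil$ has coefficient $0$ along the strict transform of every prime divisor of $\ba^c_L$. So $g_{\rm in}\in L[y]$. We take $g_j=g_{\rm out}=1-g_{\rm in}$.

\smallskip\noindent\emph{The three estimates.}
Since $v_j(q)\geq\sigma-\rho'>0$, the centre of $v_j$ lies in $U_{\rm in}$. From (\ref{estimate}), (\ref{valuesP}) and (\ref{choice}) we get
$$v_j(g_j-1)=v_j(g_{\rm in})>-a+\eta(\sigma-\rho')-\epsilon>0.$$
For $1\leq i\leq N$ with $i\neq j$ we have $v_i(q)\leq\rho-\rho'<0$. So the centre of $v_i$ lies in $U_{\rm out}$, and the same computation gives $v_i(g_j)>0$. Finally $v_0(q)=-\rho'<0$, so the centre of $v_0$ also lies in $U_{\rm out}$. Using $\rho'+\Lambda\leq N\rho'$, we find
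$$v_0(g_j)>-b-\eta N\rho'-\epsilon>-(D+1)\delta .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{interpolation}]
Expand $g_j$ as a polynomial in the coordinates of $y-r_1$. Since $r_1\in V^c$, all coefficients have value greater than $-(D+1)\delta$. On the other hand, $v_i(y-r_1)\geq\delta$ for $i=1,\dots,N$. Hence every term of degree at least $D+1$ has positive value for each of $v_1,\dots,v_N$.

Deleting these terms, we obtain polynomials $\tilde g_j$ of degree at most $D$ that still satisfy $v_j(\tilde g_j-1)>0$ and $v_i(\tilde g_j)>0$ for $i\neq j$. They are linearly independent over $L$. Indeed, take $\lambda_1,\dots,\lambda_N\in L$, not all zero, and choose $j$ with $v(\lambda_j)$ minimal. Then $v_j(\sum_i\lambda_i\tilde g_i)=v(\lambda_j)$ is finite. So $N$ is at most the dimension $\binom{D+c}{c}$ of the space of polynomials of degree at most $D$.
\end{proof}

\begin{remark}
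Let $a=0$. A ramified step at level $1$ would have $\delta>b$ by (\ref{budget}), and the theorem with $D=0$ would give $2\leq1$. So there is no such step. For $n=2$ it follows that $v$ is monomial in coordinates $x,\,y-r(x)$. This recovers the two-variable result on thresholds quoted in the introduction.
\end{remark}

\section{The bound on the depth and applications}

\subsection{Depth of a divisor}

\begin{theorem}\label{main}
Let $X$ be a smooth variety of dimension $n$ over an algebraically closed field of characteristic zero, and $\af$ an $\mathbb R$-ideal such that $(X,\af)$ is log canonical. Let $E$ be a prime divisor over $X$ with log discrepancy $a$. Then
$$\depth(E)\leq n^2+4+\log_2(1+na).$$
If $a=0$, then $\depth(E)\leq n^2-n+1$.
\end{theorem}

\begin{proof}
Both bounds increase with $n$. By Lemma \ref{reduction} we may therefore assume that we are in the situation of section 4. Let $\delta_j$ and $p_j$ be the data of the chart produced by the $j$-th step of the Newton algorithm of $E$. Since $p_{j+1}$ divides both $\delta_j$ and $\delta_{j+1}$, we have
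$$\delta_{j+1}-\delta_j\geq p_{j+1}.$$
Put $Q=2^{n+1}n$. We call a ramified step $j$ \emph{early} if $p_{j+1}\geq Qa$, and \emph{late} otherwise. The sequence $(p_j)$ is non-increasing, so the early steps of a given level are consecutive. If we apply Theorem \ref{interpolation} to consecutive early steps, then $a<\sigma-\rho$ and
\begin{equation}\label{small}
\frac{a}{\sigma-\rho}\leq\frac1Q .
\end{equation}

Fix a level $h<n$, with its number $b$. We first show that every early step $j$ of this level satisfies $\delta_j\leq2b$. Otherwise $\delta_j>b+2\delta_j/Q$, since $Q\geq4$. Theorem \ref{interpolation}, applied to this single step with $N=2$ and $D=0$, would then give $2\leq1$.

Next we show that there are at most $n-1$ early steps of level $h$. Suppose that there are $n$ consecutive ones, so that $N=2^n$. Inequality (\ref{budget}), for the chart preceding them, gives $b<h\delta$. By the previous paragraph, $\rho\leq2b<2n\delta$. With (\ref{small}) we obtain
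$$b+\frac{N\rho\,a}{\sigma-\rho}<h\delta+\frac{2^n\cdot2n\delta}{Q}=(h+1)\delta .$$
Theorem \ref{interpolation} with $D=h$ gives $2^n\leq\binom nh$, which is false.

So there are at most $(n-1)^2$ early steps in all, and at most $n$ transcendental steps. If there is no late step, and in particular if $a=0$, we conclude that $\depth(E)\leq n^2-n+1$.

Otherwise let $j$ be the first late step, so that $p_{j+1}<Qa$. Every ramified step of index at least $j+2$ divides the positive integer $p$ by at least $2$. Hence there are at most
$$2+\log_2(Qa)\leq n+3+\log_2(1+na)$$
late steps. Adding this to $n^2-n+1$ proves the theorem.
\end{proof}

\subsection{Log canonical threshold}

Let $R\supset R_0$ be an admissible ring with regular parameters $z_1,\dots,z_s$. We denote by $\Delta(\Ic R)\subset\mathbb R^s_+$ the Newton polyhedron of $\Ic R$ in the completion of $R$, viewed as a power series ring in $z_1,\dots,z_s$.

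\begin{theorem}\label{threshold}
Let $\Ic$ be a proper ideal of finite codimension in $\bc[[x_1,\dots,x_n]]$. There is a chain with at most $n^2-n$ Newton maps that leads to a ring $R$ with regular parameters $z_1,\dots,z_s$ with the following properties. The Jacobian divisor of $\Spec R\to\ba^n$ is $(\nu-1)\dv(z_1)$ for some $\nu\geq1$, and
$$\lct(\Ic)=\max\{\lambda>0\mid(\nu,1,\dots,1)\in\lambda\,\Delta(\Ic R)\}.$$
\end{theorem}

\begin{proof}
We view $\Ic$ as an ideal on $X=\ba^n$ supported at the origin. Let $E$ compute its threshold. Then $E$ has log discrepancy $0$ for the log canonical pair $(X,\Ic^{\lct(\Ic)})$, and by the proof of Theorem \ref{main} its Newton algorithm has at most $n^2-n+1$ steps.

Let $R$ be the source of the last Newton map, with the parameters used for that map. If $R\neq R_0$, we take $z_1=\pi$. Then $\Spec R\to X$ is \'etale outside $z_1=0$, which gives the form of the Jacobian divisor. By (\ref{ramification}), the monomial valuation $u$ with weights $(w_1,\dots,w_s)$ has $A_X(u)=\nu w_1+w_2+\dots+w_s$. So the right-hand side of the formula is the infimum of $A_X(u)/u(\Ic)$ over these valuations. It is at least $\lct(\Ic)$, and equality holds because $v$ is one of them.
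\end{proof}

\subsection{Minimal log discrepancy}

Let $0\in X$ be a closed point and $n\geq2$. Recall that $\mld_0(X,\af)$ is the infimum of the log discrepancies of the prime divisors centred at $0$. If the pair is log canonical near $0$, this infimum is attained and lies in $[0,n]$. Otherwise it is $-\infty$, and then any divisor centred at $0$ with negative log discrepancy is said to compute it.

\begin{theorem}\label{mld}
Let $X$ be a smooth variety of dimension $n\geq3$ over an algebraically closed field of characteristic zero. For every $\mathbb R$-ideal $\af$, the number $\mld_0(X,\af)$ is computed by a prime divisor obtained by at most
$$n^2+4+\log_2(1+n^2)\leq2n^2$$
weighted blow-ups. If the pair is log canonical near $0$, this holds for every divisor that computes $\mld_0(X,\af)$.
\end{theorem}

\begin{proof}
In the log canonical case, shrink $X$ and apply Theorem \ref{main} with $a\leq n$.

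Otherwise some divisor centred at $0$ has negative log discrepancy. For $N$ large it has the same log discrepancy for $\af'=\prod_i(\af_i+\mf^N)^{e_i}$. So the threshold of $\af'$ is less than $1$. A divisor $E$ computing this threshold is centred at $0$, and $\depth(E)\leq n^2-n+1$ by Theorem \ref{main}. Its log discrepancy is negative for $\af'$, hence also for $\af$.
\end{proof}

\subsection{Divisorial contractions}

Kawakita \cite{Ka1} proved that a divisorial contraction from a terminal threefold to a smooth point is a weighted blow-up. In arbitrary dimension we have the following.

\begin{cor}
Let $f\colon X'\to X$ be a projective birational morphism, where $X$ is smooth of dimension $n$, $X'$ is klt and $-K_{X'}$ is $f$-ample. Then every $f$-exceptional prime divisor is obtained from $X$ by at most $n^2+4+\log_2(n+1)$ weighted blow-ups.
\end{cor}

\begin{proof}
We may assume that $X$ is affine. For $m$ large and divisible, let $mB'$ be a general member of $|-mK_{X'}|$, and put $B=f_*B'$. The pair $(X',B')$ is klt, and $B'$ contains no exceptional divisor. Since $K_{X'}+B'=f^*(K_X+B)$, the pair $(X,B)$ is klt and every $f$-exceptional divisor has log discrepancy $1$ for it. Apply Theorem \ref{main}.
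\end{proof}

\begin{remark}
The bound in Theorem \ref{main} is quadratic because the ramified steps are counted separately at each level. To approach $n-1$ by this method, one would have to show that steps at one level leave less room for steps at the following levels. Ishii \cite{Is} also states a stronger conjecture, in which any divisor can be replaced by a better one of small depth, chosen independently of the ideal. We do not prove that statement.
\end{remark}

\begin{thebibliography}{KSC}

\bibitem[CV1]{CV1} P. Cassou-Nogu\`es and W. Veys, \emph{Newton trees for ideals in two variables and applications}, arXiv:1201.0467.

\bibitem[CV2]{CV2} P. Cassou-Nogu\`es and W. Veys, \emph{The Newton tree: geometric interpretation and applications to the motivic zeta function and the log canonical threshold}, arXiv:1310.8260.

\bibitem[He]{He} S. Helmke, \emph{On Fujita's conjecture}, Duke Math. J. \textbf{88} (1997), 201--216.

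\bibitem[Ho]{Ho} J. Howald, \emph{Multiplier ideals of monomial ideals}, Trans. Amer. Math. Soc. \textbf{353} (2001), 2665--2671.

\bibitem[Is]{Is} S. Ishii, \emph{A bound of the number of weighted blow-ups to compute the minimal log discrepancy for smooth 3-folds}, arXiv:2105.11945.

\bibitem[Ka1]{Ka1} M. Kawakita, \emph{Divisorial contractions in dimension three which contract divisors to smooth points}, Invent. Math. \textbf{145} (2001), 105--119.

\bibitem[Ka2]{Ka2} M. Kawakita, \emph{Divisors computing the minimal log discrepancy on a smooth surface}, Math. Proc. Cambridge Philos. Soc. \textbf{163} (2017), 187--192.

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[KSC]{KSC} J. Koll\'ar, K. E. Smith and A. Corti, \emph{Rational and nearly rational varieties}, Cambridge University Press, 2004.

\bibitem[KL]{KL} T.-C. Kuo and Y.-C. Lu, \emph{On analytic function germs of two complex variables}, Topology \textbf{16} (1977), 299--310.

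\bibitem[La]{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[Ma]{Ma} S. MacLane, \emph{A construction for absolute values in polynomial rings}, Trans. Amer. Math. Soc. \textbf{40} (1936), 363--395.

\bibitem[Va]{Va} A. N. Varchenko, \emph{Newton polyhedra and estimation of oscillating integrals}, Funct. Anal. Appl. \textbf{10} (1976), 175--196.

\end{thebibliography}

\end{document}
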